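\documentclass[10pt]{article}
\usepackage[totalwidth=15.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\COL}{\textsc{Coloring}}
\newcommand{\IP}{\textsc{Independent Partition}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\problem}[3]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}#1\par\smallskip
\begin{tabular}{@{}p{1.4cm}p{0.84\textwidth}@{}}
\emph{Input:} & #2\\ \emph{Problem:} & #3
\end{tabular}\end{minipage}}\par\medskip}

\title{Covering with $t$ Sets and Coloring with $t$ Colors in Time $2^{n-t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

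\begin{document}
\maketitle

\begin{abstract}
Nederlof (ESA 2016) showed that \SC{} on $n$ elements can be solved in time $\bigoh^*(2^{(1-\Omega(\sigma^4))n})$ when the budget is $t=\sigma n$. For a budget of $t=n-k$, Alferov, Bliznets and Brilliantov (AAAI 2024) solved \SC{}, and Akmal and Koana (2025) solved \COL{}, in time $\bigoh^*(2^{3k/2})$. The right dependence on $\sigma$ and on $k$ has remained open. We give randomized $\bigoh^*(2^{n-t})$-time algorithms for both problems, for every $t$ and with no restriction on the sizes of the sets or color classes. The two bounds thus become $\bigoh^*(2^{(1-\sigma)n})$ and $\bigoh^*(2^k)$, and the chromatic number $\chi$ of an $n$-vertex graph can be computed in time $\bigoh^*(2^{n-\chi})$. A smaller exponent for any one fixed $\sigma$ would give a $(2-\varepsilon)^n$-time algorithm for the unrestricted problem. The coloring algorithm works for every independence system given by a membership oracle, and in that model it is unconditionally optimal up to a polynomial factor.
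\end{abstract}

\section{Introduction}

Set covering and graph coloring are two of the basic problems in the study of exact and parameterized algorithms. Both ask whether $n$ objects can be split into $t$ admissible classes.

\problem{\SC}{A universe $U$ of $n$ elements, a family $\cF$ of $m$ subsets of $U$, and an integer $t\le n$.}{Is $U$ the union of at most $t$ members of $\cF$?}

\problem{\COL}{A graph $G$ on $n$ vertices and an integer $t\le n$.}{Can $G$ be properly colored with at most $t$ colors?}

Both problems can be solved in time $\bigoh^*(2^n)$, where $\bigoh^*$ hides factors polynomial in the input size~\cite{BHK09}. No unconditional $\bigoh^*((2-\varepsilon)^n)$-time algorithm is known for either, although there has been much recent progress on restricted instances. Pratt~\cite{Pratt26} and Zamir~\cite{Zamir26} obtained such a bound for \COL{} with any fixed $t$, with $\varepsilon$ depending on $t$. Chen et al.~\cite{CMZ26} and Koana et al.~\cite{KKN26} showed that the new subexponential algorithms for satisfiability yield subexponential algorithms for \SC{} with small sets; the former paper reaches set size $o(\log n)$. These results leave open the Log-Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT19}, which rules out $\bigoh^*((2-\varepsilon)^n)$ time for \SC{} in general.

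This paper concerns instances in which $t$ is large and the classes may have any size. Such instances have been studied from two sides. For $t=\sigma n$, Nederlof~\cite{Nederlof16} gave a randomized algorithm with running time $\bigoh^*(2^{(1-\Omega(\sigma^4))n})$ for \SC{}, and for \COL{} up to an additive error of one color. For $t=n-k$ with parameter $k$, the study of \COL{} (then also called \textsc{Dual Coloring}) goes back to Chor et al.~\cite{CFJ04}. An algorithm of Gutin et al.~\cite{GMOW21} implies a randomized $\bigoh^*(4^k)$ bound, which Akmal and Koana~\cite{AK25} improved to $\bigoh^*(2^{3k/2})$. Alferov et al.~\cite{ABB24} had obtained $\bigoh^*(2^{3k/2})$ for \SC{} with $n-k$ sets. To our knowledge these are the best bounds so far. Since $k\le n$, the natural target is $\bigoh^*(2^k)$, and a bound of $\bigoh^*(2^{n-t})$ reaches the target on both sides at once. We prove this bound.

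Our starting point is the $\bigoh^*(2^{|D|})$-time algorithm of Gutin et al.~\cite{GMOW21} for list coloring a graph $G$ with a \emph{clique modulator} $D$, that is, a set for which $G-D$ is a clique. The vertices of the clique lie in different color classes. Each of them can therefore be given a polynomial that lists the ways to complete its class, and an algebraic sieve is needed only for the vertices of $D$. A fast zeta transform evaluates the polynomials at all points of the sieve. Now every partition into $t$ classes has $t$ elements in different classes, for instance the least element of each class. If we knew these elements, a sieve over the other $n-t$ would suffice. However, there are up to $\binom nt$ candidates.

In Section~\ref{sec:sieve} we show that the $t$ elements need not be known. A triangular change of variables produces one power series whose multilinear coefficients of degree $n-t$ account for all candidates together. The identity behind this is a triangular case of Good's multivariate Lagrange inversion~\cite{Good60}, for which we give a short direct proof. The use of least elements to speed up set partitioning is due to Koivisto~\cite{Koivisto09}, and Bj\"orklund~\cite{Bjorklund10} used a determinant to exempt a randomly chosen set of elements from a sieve.

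In Section~\ref{sec:sc} we deduce that \SC{} can be solved in randomized time $\bigoh^*(2^{n-t})$ and polynomial space. If all sets have size at most $d$, we may assume $t\ge n/d$, so the time is $\bigoh^*(2^{(1-1/d)n})$. This sharpens the exponents $1-0.929/d$ and $1-1/d+\bigoh(d^{-3/2})$ of Bj\"orklund~\cite{Bjorklund10} and Alman et al.~\cite{ALP26}, although for small $d$ the algorithms of~\cite{CMZ26,KKN26} are faster.

In Section~\ref{sec:col} we turn to \COL{}, where the number of admissible classes may be exponential. We treat a more general problem. An \emph{independence system} on $U$ is a family $\cI\subseteq 2^U$ that is closed under taking subsets, and its members are called \emph{independent}.

\problem{\IP}{An independence system $\cI$ on $n$ elements, given by a membership oracle, and an integer $t\le n$.}{Can the elements be partitioned into at most $t$ independent sets?}

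Besides \COL{}, this includes hypergraph coloring and bin packing. We solve it in randomized time $\bigoh^*(2^{n-t})$. The difficulty is that our sieve points do not form a grid, so the zeta transform no longer applies as it stands. We replace it by an adaptive version, and control its cost by a random ordering of a greedily built clique modulator.

In Section~\ref{sec:lb} we show that \IP{} requires $\Omega(2^{k}/\sqrt k)$ oracle queries, where $k=n-t$. We also show that for every fixed $\sigma$, the exponent $1-\sigma$ for \SC{} or \COL{} cannot be lowered without breaking the $2^n$ barrier for that problem in general. Section~\ref{sec:conc} lists some open questions. None of our proofs relies on the new satisfiability algorithms.

\section{Preliminaries}

\subsection{Partitions}

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the binary logarithm. Throughout, $k=n-t$, and we assume $1\le k<n$, as the other cases are trivial. We also assume that all singletons are independent, since otherwise no partition exists. Because classes can be split, a partition into at most $t$ independent sets exists if and only if there is one into exactly $t$ nonempty independent sets. We call the latter a \emph{solution}.

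Once an order has been chosen, we identify the universe with $[n]$. The least element of a class is its \emph{leader}, and the other elements are \emph{followers}. For a partition $\pi$ of $[n]$ into nonempty classes, let $S(\pi)$ be its set of followers. Let $\Pi_k$ be the set of partitions with $|S(\pi)|=k$, that is, with exactly $t$ classes.

We will use the following estimate. For reals $c\ge 0$ and $\gamma\ge1$, the number of subsets of size at most $c$ of an $N$-element set is at most
\begin{equation}\label{eq:binom}
\sum_{i=0}^{N}\binom Ni\gamma^{c-i}=\gamma^c(1+1/\gamma)^N .
\end{equation}

\subsection{Polynomials and Sieving}

For $S\subseteq[n]$ let $x^S=\prod_{v\in S}x_v$, and let $[x^S]P$ be the coefficient of $x^S$ in a polynomial or formal power series $P$. Our randomized algorithms have \emph{one-sided error}: they reject every no-instance and accept every yes-instance with probability at least $2/3$.

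\begin{lemma}[\cite{Schwartz80,Zippel79}]\label{lem:sz}
A nonzero polynomial of total degree at most $d$ over a finite field $\FF$ vanishes at a uniformly random point with probability at most $d/|\FF|$.
\end{lemma}

For a $k\times n$ matrix $M$, let $M[S]$ be the submatrix formed by the columns in $S$. For $J\subseteq[k]$, let $p^J$ be the sum of the rows of $M$ indexed by $J$. The next lemma is the determinantal sieve of Eiben et al.~\cite{EKW25}, which extends the multilinear detection of Koutis~\cite{Koutis08} and Williams~\cite{Williams09}. We include its short proof.

\begin{lemma}[\cite{EKW25}]\label{lem:sieve}
Let $\FF$ have characteristic two, let $P\in\FF[z_1,\dots,z_n]$ be homogeneous of degree $k$, and let $M\in\FF^{k\times n}$. Then
\[
\sum_{J\subseteq[k]}P(p^J)=\sum_{S\subseteq[n],\ |S|=k}\det M[S]\cdot[z^S]P .
\]
\end{lemma}
\begin{proof}
Let $u=(u_1,\dots,u_k)$ be a row vector of variables. The left side is the sum of $P(uM)$ over $u\in\{0,1\}^k$. A monomial that misses some $u_i$ is counted an even number of times, so the sum equals the coefficient of $u_1\cdots u_k$ in $P(uM)$. A monomial $z_{v_1}\cdots z_{v_k}$ of $P$ contributes its coefficient times the permanent of the columns $v_1,\dots,v_k$ of $M$. In characteristic two this permanent is the determinant, which is zero if a column is repeated.
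\end{proof}

\section{Sieving with Unknown Leaders}\label{sec:sieve}

In this section, $\FF$ is a finite field of characteristic two, and every nonempty set $A\subseteq[n]$ has a weight $w(A)\in\FF$. We require $w(\{v\})\ne0$ for all $v$. Given a matrix $M\in\FF^{k\times n}$, our aim is to compute
\begin{equation}\label{eq:delta}
\Delta=\sum_{\pi\in\Pi_k}\det M[S(\pi)]\prod_{A\in\pi}w(A).
\end{equation}

\subsection{Series definition}

In the manner of~\cite{GMOW21}, we give each element $v$ a polynomial that lists the classes it may lead:
\[
f_v=\sum_{A:\ \min A=v}w(A)\,x^{A\setminus\{v\}}\ \in\ \FF[x_{v+1},\dots,x_n].
\]
Fix $S\subseteq [n]$, and choose for each $v\notin S$ a set $A_v$ with least element $v$. The product of the monomials $x^{A_v\setminus\{v\}}$ equals $x^S$ exactly when the sets $A_v$ form a partition of $[n]$ with follower set $S$. Hence
\begin{equation}\label{eq:fixedS}
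[x^S]\prod_{v\notin S}f_v=\sum_{\pi:\ S(\pi)=S}\ \prod_{A\in\pi}w(A).
\end{equation}
The product on the left depends on $S$. To remove this dependence, we let every element lead a class, and arrange that using $v$ as a follower divides out the factor $f_v$. Formally, for $v=n,n-1,\dots,1$ we define power series in $\FF[[z_1,\dots,z_n]]$ by
\begin{equation}\label{eq:subst}
\varphi_v=f_v(\xi_{v+1},\dots,\xi_n),\qquad \xi_v=z_v/\varphi_v .
\end{equation}
Inductively, $\xi_{v+1},\dots,\xi_n$ have constant term zero. Thus $\varphi_v$ has constant term $w(\{v\})\ne0$ and is invertible. Observe that $\varphi_v$ involves only $z_{v+1},\dots,z_n$. Let $\Phi=\prod_{v=1}^n\varphi_v$, and let $\Phi_k$ be the homogeneous part of $\Phi$ of degree $k$.

\begin{lemma}\label{lem:inversion}
For every $S\subseteq[n]$ we have $[z^S]\Phi=[x^S]\prod_{v\notin S}f_v$.
\end{lemma}
\begin{proof}
We prove by downward induction on $j\in[n+1]$ that, for every $P\in\FF[x_j,\dots,x_n]$ and every $S\subseteq\{j,\dots,n\}$,
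\begin{equation}\label{eq:ind}
[z^S]\Big(P(\xi)\prod_{v\ge j}\varphi_v\Big)=[x^S]\Big(P\prod_{v\ge j,\ v\notin S}f_v\Big).
\end{equation}
The lemma is the case $j=1$, $P=1$. For $j=n+1$ both sides equal the constant $P$.

Let $j\le n$, and write $P=\sum_i x_j^iP_i$ with $P_i\in\FF[x_{j+1},\dots,x_n]$. The series on the left of~\eqref{eq:ind} is
\[
\sum_i z_j^i\,\varphi_j^{1-i}\,P_i(\xi)\prod_{v>j}\varphi_v ,
\]
and $z_j$ occurs here only in the displayed powers $z_j^i$. If $j\notin S$, only $i=0$ contributes. As $\varphi_jP_0(\xi)=(f_jP_0)(\xi)$, the induction hypothesis for $f_jP_0$ shows that the left side of~\eqref{eq:ind} is
\[
[x^S]\Big(f_jP_0\prod_{v>j,\ v\notin S}f_v\Big).
\]
If $j\in S$, only $i=1$ contributes, and $\varphi_j$ cancels. By the induction hypothesis for $P_1$, the left side is
\[
[x^{S\setminus\{j\}}]\Big(P_1\prod_{v>j,\ v\notin S}f_v\Big).
\]
No $f_v$ with $v\ge j$ contains $x_j$, so in both cases we have obtained the right side of~\eqref{eq:ind}.
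\end{proof}

The series $\Phi$ also has monomials that are not multilinear, but the sieve discards them. Indeed, Lemmas~\ref{lem:sieve} and~\ref{lem:inversion} together with~\eqref{eq:fixedS} give
\begin{equation}\label{eq:main}
\Delta=\sum_{J\subseteq[k]}\Phi_k(p^J).
\end{equation}

\subsection{Evaluation}

It remains to evaluate $\Phi_k$. We give one method for the case where the $f_v$ have small circuits, and one for the case where they are given by long lists of coefficients.

\begin{lemma}\label{lem:eval1}
Given arithmetic circuits of total size $L$ for $f_1,\dots,f_n$ and a point $p\in\FF^n$, the value $\Phi_k(p)$ can be computed with $(n+L)^{\bigoh(1)}$ field operations.
\end{lemma}
\begin{proof}
Substituting $sp_v$ for $z_v$ is a ring homomorphism from $\FF[[z_1,\dots,z_n]]$ to $\mathbb A=\FF[s]/(s^{k+1})$. Denote images by a bar. Then $\Phi_k(p)$ is the coefficient of $s^k$ in $\prod_v\bar\varphi_v$. For $v=n,\dots,1$ we compute $\bar\varphi_v=f_v(\bar\xi_{v+1},\dots,\bar\xi_n)$ and $\bar\xi_v=sp_v\bar\varphi_v^{-1}$. Addition, multiplication and inversion of units in $\mathbb A$ each take $\bigoh(k^2)$ field operations.
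\end{proof}

The second method is a version of Yates' algorithm~\cite{Yates37} in which the value substituted for each variable is read from the table computed so far.

\begin{lemma}\label{lem:eval2}
Let $\cA$ be a family of nonempty subsets of $[n]$ that is closed under taking nonempty subsets. Suppose that $w$ vanishes outside $\cA$, and that $\cA$ is given as a list with weights. Let $Z\subseteq\FF^n$. For $v\in[n]$, let $N_v$ be the number of members of $\cA$ contained in $[v]$, and let $q_v$ be the number of distinct suffixes $(p_v,\dots,p_n)$ of points $p\in Z$. Then the values $\Phi_k(p)$ for all $p\in Z$ can be computed in time $(n\log|\FF|)^{\bigoh(1)}\sum_{v=1}^n q_vN_v$.
\end{lemma}
\begin{proof}
We use the notation of the previous proof. For a point $p$ and $B\in\cA$ with $B\subseteq[v]$, put
\[
T_v(B)=\sum_{A\in\cA:\ A\cap[v]=B}w(A)\prod_{u\in A,\ u>v}\bar\xi_u\ \in\ \mathbb A .
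\]
The table $T_v$ has $N_v$ entries and depends only on $(p_{v+1},\dots,p_n)$. We have $T_n=w$. Since $A\cap[v]=\{v\}$ means that $\min A=v$, we have $\bar\varphi_v=T_v(\{v\})$. Moreover, for $B\in\cA$ with $B\subseteq[v-1]$,
\[
T_{v-1}(B)=T_v(B)+\bar\xi_v\,T_v(B\cup\{v\}),
\]
where the last term is zero if $B\cup\{v\}\notin\cA$.

We process $v=n,\dots,1$. For each of the $q_v$ suffixes $(p_v,\dots,p_n)$, we take the table $T_v$ and the product $\prod_{u>v}\bar\varphi_u$ stored for $(p_{v+1},\dots,p_n)$. From these we compute and store $\bar\xi_v$, $T_{v-1}$ and $\prod_{u\ge v}\bar\varphi_u$. This takes $\bigoh(N_v)$ table lookups and operations in $\mathbb A$ per suffix. At the end we have $\prod_v\bar\varphi_v$ for every $p\in Z$.
\end{proof}

\section{Set Cover}\label{sec:sc}

For \SC{} the polynomials $f_v$ have small circuits, and the algorithm follows quickly.

\begin{theorem}\label{thm:sc}
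\SC{} can be solved with one-sided error in time $2^{n-t}(n+m)^{\bigoh(1)}$ and polynomial space.
\end{theorem}
\begin{proof}
We may assume that every element lies in some member of $\cF$. Call a set independent if it is contained in a member of $\cF$. Then a cover by at most $t$ sets exists if and only if there is a solution.

Order the universe arbitrarily. For all $E\in\cF$ and $v,u\in E$ with $v<u$, introduce a variable $y_{v,u,E}$, and let
\[
f_v=1+\sum_{E\in\cF:\ v\in E}\Big(\prod_{u\in E,\ u>v}(1+y_{v,u,E}\,x_u)-1\Big).
\]
These polynomials have circuits of polynomial size. They correspond to the weights $w(\{v\})=1$ and
\[
w(A)=\sum_{E\in\cF:\ A\subseteq E}\ \prod_{u\in A\setminus\{v\}}y_{v,u,E}\qquad\text{for }|A|\ge2,\ v=\min A .
\]
Let the entries of $M$ be further distinct variables. Then $\Delta$ is a polynomial of degree at most $2k$, and only solutions contribute to it. A monomial in the $y$-variables that arises from $\pi$ records the leader of every follower, as well as the set $E$ chosen for every class of size at least two. So distinct choices give distinct monomials. As $\det M[S(\pi)]\neq0$, the polynomial $\Delta$ is nonzero if and only if there is a solution.

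Take a field $\FF$ of characteristic two with $20k\le|\FF|<40k$, and give the $y$-variables and the entries of $M$ independent uniform values. Compute $\Delta$ by~\eqref{eq:main}, applying Lemma~\ref{lem:eval1} to one point at a time, and accept if $\Delta\ne0$. By Lemma~\ref{lem:sz}, a yes-instance is accepted with probability at least $9/10$.
\end{proof}

\begin{remark}
The same bounds hold for deciding whether $U$ is the disjoint union of exactly $t$ nonempty members of $\cF$. Let $w(A)$ be a variable $y_A$ for $A\in\cF$, and zero otherwise. Then $\Delta$ has degree at most $n$ and is nonzero exactly for yes-instances. Substitute random values from a field of size at least $10n$. Some singletons may now have weight zero, so add $\lambda$ to the weight of every singleton. This turns $\Delta$ into a polynomial in $\lambda$ of degree at most $n$. At most $n$ values of $\lambda$ make a singleton weight vanish. We evaluate $\Delta$ at $n+1$ other values and interpolate at $\lambda=0$.
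\end{remark}

\section{Coloring and Independent Partition}\label{sec:col}

Let $(\cI,t)$ be an instance of \IP{} with universe $U$. Both the number of independent sets and the number of sieve points can be about $2^k$, so we cannot evaluate the points one at a time. We will choose the order of $U$, the family $\cA$ and the matrix $M$ so that every term $q_vN_v$ in Lemma~\ref{lem:eval2} is $\bigoh^*(2^k)$. Throughout the section,
\[
h=\lceil4\log k\rceil+12 .
\]
Thus $2^h\ge4096k^4$, and factors $2^{\bigoh(h)}$ are polynomial in $k$.

\subsection{A greedy modulator}

Form a \emph{greedy partition} by repeatedly removing a largest independent subset of the remaining elements. Let $I_1,\dots,I_g$ be the removed sets of size at least two, in order of removal. Let $D$ be their union and let $K=U\setminus D$. Every independent set contains at most one element of $K$; for a graph, this says that $D$ is a clique modulator.

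The greedy partition has $n-(|D|-g)$ classes. If $|D|-g\ge k$, we have a yes-instance. Otherwise we say that the greedy partition \emph{fails}. Since $|D|\ge2g$, in that case
\begin{equation}\label{eq:fail}
|D|\le k-1+g,\qquad g\le k-1,\qquad |D|<2k .
\end{equation}
Let $R$ consist of a uniformly random pair of distinct elements from each $I_j$, chosen independently. Then $|R|=2g$, and by~\eqref{eq:fail} we have $|D\setminus R|\le k-1-g$. The next lemma uses the harmonic bound from the analysis of the greedy set cover algorithm~\cite{Chvatal79}.

\begin{lemma}\label{lem:trace}
If the greedy partition fails, then $\Pr[\,|A\cap R|>h\,]\le1/(20k)$ for every independent set $A$.
\end{lemma}
\begin{proof}
List $A\cap D$ as $u_1,\dots,u_r$ in order of removal, breaking ties arbitrarily. If $u_i\in I_j$, then the independent set $\{u_i,\dots,u_r\}$ was available when $I_j$ was chosen, so $|I_j|\ge r-i+1$. As $r<2k$, we get
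\[
\sum_{j=1}^g\frac{|A\cap I_j|}{|I_j|}\le\sum_{i=1}^r\frac1i\le1+\ln(2k).
\]
The variables $X_j=|A\cap R\cap I_j|$ are independent, take values in $\{0,1,2\}$, and have mean $2|A\cap I_j|/|I_j|$. Since $2^x\le1+3x/2$ on $\{0,1,2\}$,
\[
\EE\,2^{|A\cap R|}\le\prod_j\exp\big(\tfrac32\EE X_j\big)\le e^3(2k)^3<168k^3 .
\]
By Markov's inequality, the probability in question is at most $168k^3/2^h\le1/(20k)$.
\end{proof}

By~\eqref{eq:binom} with $\gamma=3$, the number of subsets of $R$ of size at most $h$ is at most
\begin{equation}\label{eq:R3}
3^h(4/3)^{2g}\le2^{2h+g}.
\end{equation}
This gives a bound that will let us compute the greedy partition within our time budget.

\begin{lemma}\label{lem:count}
If the greedy partition fails, then $|\cI|\le(n+1)2^{k+2h}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trace} and averaging, there is a choice of $R$ for which at least half of the independent sets have at most $h$ elements in $R$. For such a set there are at most $n+1$ possible intersections with $K$, at most $2^{2h+g}$ with $R$, and at most $2^{k-1-g}$ with $D\setminus R$.
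\end{proof}

\subsection{Ordering the elements}

Until the proof of Theorem~\ref{thm:ip}, we assume that the greedy partition fails and that $g\ge1$. The set $R$ alone would leave an overhead of $k^{\bigoh(\log k)}$, which we remove by a second round of sampling. Let $\gamma$ be the least power of $8$ with $\gamma\ge\max\{8,g/h\}$, and put
\[
\tau=\gamma^{-1/3},\qquad c=\frac{6h}{\log\gamma},\qquad \ell=\max\{0,\lceil\tau^2g/4\rceil-8\}.
\]
We have $\ell\le g\le k-1$. Also $\gamma\le\max\{8,k\}$, so $\log\gamma\le h$ and $c\ge1$.

Form $R_0\subseteq R$ by keeping each element of $R$ independently with probability $\tau$. Order the universe in four consecutive blocks
\[
K,\qquad R_0,\qquad R\setminus R_0,\qquad D\setminus R,
\]
arbitrarily within each block, and identify it with $[n]$. Let $a=|K|+|R_0|$, so that $K\cup R_0=[a]$. Finally, let
\[
\cA=\{A\in\cI\setminus\{\emptyset\}:\ |A\cap R|\le h\text{ and }|A\cap R_0|\le c\}.
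\]
This family contains all singletons and is closed under taking nonempty subsets.

\begin{lemma}\label{lem:good}
Let $\pi$ be a solution. With probability at least $4/5$, all classes of $\pi$ belong to $\cA$ and $|S(\pi)\cap[a]|\ge\ell$.
\end{lemma}
\begin{proof}
Fewer than $2k$ classes of $\pi$ meet $D$. By Lemma~\ref{lem:trace}, the probability that one of them has more than $h$ elements in $R$ is at most $1/10$. Now fix $R$. A class with at most $h$ elements in $R$ has more than $c$ elements in $R_0$ with probability at most $2^h\tau^c=2^{-h}$. The probability that this happens to some class is at most $2k\cdot2^{-h}\le1/2048$.

Next we count followers. By~\eqref{eq:fail}, the number of classes is $t=|K|+|D|-k<|K|+g$. A class with $j$ elements in $K\cup R$ contains at least $(j-1)/2$ disjoint pairs of them. Hence $K\cup R$ contains at least $(|K|+2g-t)/2>g/2$ disjoint pairs, each inside a class of $\pi$. Fix such pairs, and let $X$ be the number of them contained in $K\cup R_0$. Then $X$ is a sum of independent indicator variables with mean $\mu\ge\tau^2g/2$ and variance at most $\mu$. By Chebyshev's inequality, with probability at least $15/16$,
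\[
X\ge\mu-4\sqrt\mu\ge\mu/2-8\ge\tau^2g/4-8 ,
\]
and then $X\ge\ell$, as $X$ is a nonnegative integer. The larger element of each pair counted by $X$ is a follower in $[a]$. The three failure probabilities add up to less than $1/5$.
\end{proof}

\subsection{Matrix definition and fast evaluation}

For $v\in[n]$ let
\[
b(v)=\begin{cases}\min\{n-v+1,\ k\}&\text{if }v\le a,\\ \min\{n-v+1,\ k-\ell\}&\text{if }v>a.\end{cases}
\]
The function $b$ is non-increasing. Let $M$ be the $k\times n$ matrix whose entry $M[i,v]$ is a new variable if $i\le b(v)$, and zero otherwise. The first lemma below shows that these zeros do not destroy the solution. The second bounds the cost of evaluation.

\begin{lemma}\label{lem:minor}
If $|S|=k$ and $|S\cap[a]|\ge\ell$, then $\det M[S]$ is a nonzero polynomial.
\end{lemma}
\begin{proof}
List $S$ as $s_1>\dots>s_k$. Clearly $i\le n-s_i+1$. If $s_i>a$, then $i\le k-\ell$, because at most $k-\ell$ elements of $S$ exceed $a$. Thus $i\le b(s_i)$ for all $i$, and $\prod_iM[i,s_i]$ is a nonzero term of the determinant. It cannot cancel, since the nonzero entries are distinct variables.
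\end{proof}

\begin{lemma}\label{lem:cost}
Let $N_v$ be the number of members of $\cA$ contained in $[v]$. For every choice of $R$ and $R_0$ and every $v\in[n]$, we have $2^{b(v)}N_v\le(n+1)2^{k+\bigoh(h)}$.
\end{lemma}
\begin{proof}
A member of $\cA$ has at most $n+1$ possible intersections with $K$. Since $g\le\gamma h$, we have $(1+1/\gamma)^{|R|}\le e^{2h}$. We distinguish three cases.

Suppose first that $v\in K\cup R_0$. By~\eqref{eq:binom}, the set $R_0$ has at most $\gamma^ce^{2h}=2^{6h}e^{2h}$ subsets of size at most $c$. So $N_v\le(n+1)2^{\bigoh(h)}$, while $b(v)\le k$.

Suppose next that $v\in R\setminus R_0$. By~\eqref{eq:binom}, $N_v\le(n+1)\gamma^he^{2h}$. As $b(v)\le k-\ell$, it suffices to show that $h\log\gamma\le\ell+\bigoh(h)$. This is clear if $\gamma=8$. Otherwise $g>\gamma h/8$ by the choice of $\gamma$, and hence
\[
\ell\ge h\gamma^{1/3}/32-8\ge h\log\gamma-\bigoh(h),
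\]
because $\log\gamma-\gamma^{1/3}/32$ is bounded above by an absolute constant.

Suppose finally that $v$ is the $j$-th element of $D\setminus R$. By~\eqref{eq:R3}, $N_v\le(n+1)2^{2h+g+j}$. Moreover,
\[
b(v)\le n-v+1=|D\setminus R|-j+1\le k-g-j .
\]
Thus $2^{b(v)}N_v\le(n+1)2^{k+2h}$.
\end{proof}

We can now put the algorithm together.

\begin{theorem}\label{thm:ip}
\IP{} can be solved with one-sided error in time $2^{n-t}n^{\bigoh(1)}$.
\end{theorem}
\begin{proof}
The algorithm is as follows.
\begin{enumerate}
\item List the independent sets by depth-first search, adding elements in a fixed order. Stop and accept if more than $(n+1)2^{k+2h}$ sets are found.
\item Compute a greedy partition from the list. Accept if $|D|-g\ge k$, and reject if $g=0$.
\item Sample $R$ and $R_0$, order the universe, and construct $\cA$ and $M$. Let $w(A)=1$ for singletons, let $w(A)$ be a variable $y_A$ for the other members of $\cA$, and let $w(A)=0$ for $A\notin\cA$.
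\item Give all variables independent uniform values from a field $\FF$ of characteristic two with $20k\le|\FF|<40k$.
\item Compute $\Delta$ from~\eqref{eq:main}, using Lemma~\ref{lem:eval2} with $Z=\{p^J:J\subseteq[k]\}$. Accept if and only if $\Delta\ne0$.
\end{enumerate}

Acceptance in Step~1 is correct by Lemma~\ref{lem:count}. The answers in Step~2 are correct too, since $g=0$ means that no two elements can share a class. So suppose that Step~3 is reached, and view $\Delta$ as a polynomial in the variables $y_A$ and the entries of $M$. If there is no solution, then $\Delta$ is identically zero.

Otherwise fix a solution $\pi$. By Lemmas~\ref{lem:good} and~\ref{lem:minor}, its term in~\eqref{eq:delta} is nonzero with probability at least $4/5$. A partition is determined by its classes of size at least two, so different partitions have different monomials in the $y$-variables, and the term does not cancel. A partition in $\Pi_k$ has at most $k$ such classes, so $\Delta$ has degree at most $2k$. By Lemma~\ref{lem:sz}, the algorithm accepts with probability at least $\frac45\cdot\frac9{10}>\frac23$.

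Steps~1--4 take polynomial time per listed set, hence $\bigoh^*(2^k)$ time in total. In Step~5, the columns $v,\dots,n$ of $M$ are zero below row $b(v)$, because $b$ is non-increasing. The suffix $(p^J_v,\dots,p^J_n)$ therefore depends only on $J\cap[b(v)]$, and $q_v\le2^{b(v)}$. By Lemmas~\ref{lem:eval2} and~\ref{lem:cost}, Step~5 takes time $2^{k+\bigoh(h)}n^{\bigoh(1)}=\bigoh^*(2^k)$.
\end{proof}

\begin{corollary}\label{cor:col}
\COL{} with $n-k$ colors can be solved with one-sided error in time $\bigoh^*(2^k)$. The chromatic number $\chi$ of an $n$-vertex graph can be computed with high probability in time $\bigoh^*(2^{n-\chi})$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:ip} to the independent sets of the graph. For the second claim, try $k=1,2,\dots$, making $\bigoh(\log n)$ runs for each value. At the first $k$ for which all runs reject, output $n-k+1$. No-instances are never accepted, so we stop at $k=n-\chi+1$ at the latest.
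\end{proof}

\section{Lower Bounds}\label{sec:lb}

We first show that Theorem~\ref{thm:ip} is optimal up to a polynomial factor for every $t\ge2$.

\begin{theorem}\label{thm:oracle}
Let $k\ge1$ and $n\ge k+2$. Every randomized algorithm that solves \IP{} with $n$ elements and $t=n-k$, with error probability at most $1/3$, makes $\Omega(2^k/\sqrt k)$ queries in the worst case.
\end{theorem}
\begin{proof}
Fix $X\subseteq U$ with $|X|=k+2$, and let $r=\lfloor(k+1)/2\rfloor$. Let $\cI_0$ consist of all singletons and all subsets of $X$ of size at most $r$. As $2r<|X|$, any partition into members of $\cI_0$ has at least $3+(n-k-2)>t$ classes. For $B\subseteq X$ with $|B|=r+1$, let $\cI_B=\cI_0\cup\{B,X\setminus B\}$. Since $|X\setminus B|\le r+1$, this is an independence system, and it has a partition into $t$ classes.

Suppose that the algorithm makes at most $q$ queries. For fixed random bits, its runs on $\cI_0$ and $\cI_B$ are identical unless the run on $\cI_0$ queries $B$ or $X\setminus B$. For a uniformly random $B$, this has probability at most $2q/\binom{k+2}{r+1}$. The acceptance probabilities must differ by at least $1/3$, so $q\ge\frac16\binom{k+2}{r+1}=\Omega(2^k/\sqrt k)$.
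\end{proof}

For explicit inputs, an $\bigoh^*((2-\varepsilon)^k)$-time algorithm would at once give $\bigoh^*((2-\varepsilon)^n)$ time, because $k\le n$. Our algorithms imply that the same barrier applies to each fixed ratio $t/n$ separately.

\begin{theorem}\label{thm:sigma}
Let $\sigma,\varepsilon\in(0,1)$ be rational constants. Suppose that the instances of \SC{} with $t=\lfloor\sigma n\rfloor$ can be solved in randomized time $\bigoh^*(2^{(1-\varepsilon)(1-\sigma)n})$. Then all instances can be solved in randomized time $\bigoh^*(2^{(1-\delta)n})$, where $\delta=\min\{\sigma,\varepsilon\}$. The same holds for \COL{}.
\end{theorem}
\begin{proof}
If $t\ge\lfloor\sigma n\rfloor$, then Theorem~\ref{thm:sc} or Corollary~\ref{cor:col} solves the instance in time $\bigoh^*(2^{(1-\sigma)n})$. Otherwise we pad the instance. One padding step adds a new element together with its singleton set (for \COL{}, a vertex adjacent to all others) and increases $t$ by one. It preserves both the answer and $n-t$, and it increases $t-\lfloor\sigma n\rfloor$ by zero or one. After $\bigoh(n)$ steps we reach an instance with $t'=\lfloor\sigma n'\rfloor$. Then $(1-\sigma)n'\le n'-t'=n-t\le n$, so the assumed algorithm runs in time $\bigoh^*(2^{(1-\varepsilon)n})$.
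\end{proof}

In particular, under the Log-Set Cover Conjecture~\cite{KT19}, the optimal exponent for \SC{} with $\lfloor\sigma n\rfloor$ sets is exactly $1-\sigma$ for every rational $\sigma\in(0,1)$.

\section{Conclusions}\label{sec:conc}

We have shown that one element of every class can be left out of the sieve even when these elements are unknown. This gives randomized $\bigoh^*(2^{n-t})$-time algorithms for \SC{}, for \COL{}, and for partitioning any independence system. The bound improves on those of Nederlof~\cite{Nederlof16}, Alferov et al.~\cite{ABB24} and Akmal and Koana~\cite{AK25}. It is optimal in the oracle model, and for explicit inputs it is optimal unless the $2^n$ barrier can be broken for the unrestricted problem.

Several questions remain. Both algorithms are randomized, and we do not know a deterministic algorithm with the same running time. The coloring algorithm uses exponential space, and we have made no attempt to reduce its polynomial factor. Finally, the determinant in~\cite{GMOW21} also assigns distinct colors from lists to the classes, whereas Lemma~\ref{lem:inversion} needs the classes to contribute independent factors. It would be interesting to combine the two. For example, can list coloring with lists of size $n-k$ be solved in time $\bigoh^*(2^k)$?

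\end{document}
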